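\documentclass[aps,pre,amsmath,amsfonts,amssymb,nofootinbib]{revtex4}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\def\E{\mathbb{E}}
\def\I{\mathbb{I}}
\def\cP{{\cal P}}
\def\cU{{\cal U}}
\def\cC{{\cal C}}
\def\dd{{\rm d}}
\def\ve{\varepsilon}
\def\KL{{\rm KL}}
\def\hp{\widehat{p}}
\def\hmu{\widehat{\mu}}
\def\hS{\widehat{S}}

\begin{document}

\title{On the critical point of decimated random $k$-satisfiability formulas
and the accuracy of belief propagation guided decimation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the cavity equations of Ricci-Tersenghi and Semerjian for random
$k$-sat formulas in which a fraction $\theta$ of the variables is fixed
according to a uniformly random solution. They define two critical clause
densities: $\alpha_*$, where several fixed points first appear for some
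$\theta$, and $\alpha'_*$, where the same happens to the equations for logical
implications. Both were conjectured to be asymptotic to $e2^k/k$. We prove that
this is true for $\alpha'_*$ and false for $\alpha_*$. For all large $k$ the
latter lies between $(e+\delta)2^k/k$ and $\frac92\,2^k/k$, with an absolute
constant $\delta>0$. Combined with a recent local convergence theorem, this
shows that up to density $(e+\delta)2^k/k$ the residual entropy is continuously
differentiable, belief propagation gives the correct marginals throughout the
ideal decimation, and the relative entropy per variable of the uniform measure
with respect to the output of belief propagation guided decimation can be made
arbitrarily small.
\end{abstract}

\maketitle

\section{Introduction}

A solution of a constraint satisfaction problem can be built one variable at a
time. If each value is drawn from its exact marginal given the earlier choices,
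the result is a uniformly distributed solution. Replacing the exact marginals by
the estimates of belief propagation (BP) gives the algorithm known as BP guided
decimation. The same scheme is used in generative modelling under the name of
masked diffusion~\cite{GDKZ,BGKM,HLM}. On random $k$-sat formulas with $N$
variables and $\alpha N$ clauses, its fate is expected to depend on the phase
transitions that the ideal procedure meets as the fraction $\theta$ of assigned
variables grows from $0$ to $1$.

Ricci-Tersenghi and Semerjian~\cite{RTS}, building on their work with
Montanari~\cite{MRTS}, derived cavity equations for these partially decimated
formulas and found two critical densities. Above $\alpha'_*$ the fraction of
variables implied by unit clause propagation has two branches on some interval
of $\theta$. Above $\alpha_*$ the full cavity equations have two solutions on
some interval, which signals clustering and condensation. Their numerical values
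are $\alpha'_*\approx8.05$, $\alpha_*\approx9.05$ for $k=4$ and
$\alpha'_*\approx14.7$, $\alpha_*\approx16.8$ for $k=5$, and their simulations
place the algorithmic threshold close to $\alpha_*$. For large $k$ they proposed
that every message which does not force a variable can be treated as unbiased.
The problem then reduces to xorsat, and one obtains the conjecture
\begin{equation}
\alpha_*(k)\sim\alpha'_*(k)\sim e\,\frac{2^k}{k}\ .
\label{eq_conj}
\end{equation}

The predictions of~\cite{RTS} for xorsat have been proved by Chatterjee {\it et
al.}~\cite{xor}. For $k$-sat the rigorous results on the scale $2^k/k$ are
negative ones. Above a large constant times $2^k/k$, Coja-Oghlan~\cite{CO} showed
that BP guided decimation succeeds with exponentially small probability, and
Coja-Oghlan and Pachon-Pinzon~\cite{COPP} showed that the ideal procedure goes
through a condensed phase in which BP is wrong. Huang, Li and
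Montanari~\cite{HLM} related the accuracy of masked diffusions to the decay of
point-to-set correlations at every $\theta$, with a converse for a class of
pairwise models; see~\cite{Potts} for the Potts model. The undecimated formula is
now well understood for large $k$. Its reconstruction threshold is asymptotic to
$2^k\ln k/k$~\cite{WYYZ}, annealing samples solutions up to that
threshold~\cite{GSZ}, and the local statistics of a uniform solution are known up
to condensation~\cite{HLY}. These results concern $\theta=0$, whereas the
critical point is found at $1-\theta$ of order $1/k$. We know of no published
proof that correlations decay for every $\theta$ at densities of order $2^k/k$.

In this paper we prove this decay up to the conjectured density and strictly
beyond it. We show that $\alpha'_*\sim e2^k/k$, while
$\alpha_*\ge(e+\delta)2^k/k$. The two critical points therefore stay apart, and
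$k$-sat does not reduce to xorsat in the large $k$ limit.

The reason can be described briefly. Put $\alpha=r2^k/k$. We expand a
perturbation of the law of the messages in modes $m=2,3,\dots$, whose sum is the
change in entropy. Near a fixed point, one iteration weights mode $m$ by
approximately $r\,y_me^{-y_m}\le r/e$, where $y_m$ is a rescaled moment of the
messages. Logical implications involve a single mode, for which this bound is
attained. For the full equations $y_3=\frac32y_2$, so the first two modes cannot
both attain it. This gives a strict gain, provided that the perturbation does not
escape to large $m$. We exclude such an escape with the Bhattacharyya parameter,
using the fact that messages which are neither forcing nor unbiased survive as
$k\to\infty$. The ordering of channels, the moment expansion of the entropy and
the area identity that we use come from coding theory~\cite{RU,KYMP,MMU}. The
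Bhattacharyya parameter was used to prove uniqueness of BP fixed points with side
information by Abbe, Cornacchia, Gu and Polyanskiy~\cite{ACGP}.

Section~\ref{sec_def} contains the definitions and the two theorems.
Section~\ref{sec_cav} develops the estimates on the cavity equations. They are
applied to the phase diagram in Sec.~\ref{sec_phase}, and to finite formulas and
the algorithm in Sec.~\ref{sec_finite}. Open questions are listed in
Sec.~\ref{sec_conclu}, and the replica symmetric solution is constructed in the
Appendix.

\section{Decimated formulas and their cavity description}
\label{sec_def}

\subsection{The ensemble of decimated formulas}

The formula has $N$ variables $\sigma_i=\pm1$ and $\lfloor\alpha N\rfloor$
independent clauses, each on a uniform set of $k$ variables with independent
uniform signs. We write
\[
d=\alpha k\ ,\qquad r=d\,2^{-k}\ ,\qquad t=1-\theta\ .
\]
Throughout the paper $0<r\le6$ and $k$ is larger than an absolute constant. The
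formula is then satisfiable with high probability, and we condition on this
event. Let $\mu$ be the uniform measure on its $Z$ solutions and let $\tau$ be
drawn from $\mu$. Let $D$ contain each variable independently with probability
$\theta$, and let $Z(\tau_D)$ count the solutions that agree with $\tau$ on $D$.
As in~\cite{RTS}, the residual entropy and the point-to-set correlation are
\begin{equation}
\omega(\theta)=\lim_{N\to\infty}\frac1N\E\ln Z(\tau_D)\ ,\qquad
C_\infty(\theta)=\limsup_{\ell\to\infty}\limsup_{N\to\infty}
\E\sum_{\sigma_i}\left|\mu(\sigma_i|\tau_{D\cup\partial_\ell i})-\mu(\sigma_i|\tau_D)\right|\ .
\end{equation}
Here $i$ is a uniform variable, and $\partial_\ell i$ is the set of variables at
distance $\ell$ from $i$, distances being counted in clauses.

\subsection{Belief propagation guided decimation}

The algorithm needs a schedule for the BP updates. Ours depends on two integers
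$\ell,L\ge1$.
\begin{enumerate}
\item Run $L$ parallel BP rounds on the original formula, starting from uniform
messages, and store the result.
\item Visit the variables in a uniformly random order. At variable $i$, restart
from the stored messages and run $\ell$ parallel rounds, in which every variable
already assigned sends the Dirac mass at its value. Draw $\sigma_i$ from the
resulting estimate $\hp$ of its marginal. Stop with a failure if a normalization
vanishes.
\end{enumerate}
The stored messages play the role of the initial condition $I_0$ of~\cite{RTS}.
For a given formula and order, $\hmu$ denotes the law of the output, and
$\KL(\mu\|\hmu)=\sum_\sigma\mu(\sigma)\ln[\mu(\sigma)/\hmu(\sigma)]$.

\subsection{The cavity equations}
\label{sec_eq}

Consider the Galton--Watson tree in which each variable has a Poisson number of
child clauses with mean $d$, each clause has $k-1$ child variables, and all signs
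are independent and uniform. Let $\eta^{(L)}$ be the probability that the root
equals $+1$ in a uniform solution of the first $L$ generations, and let
$h^{(L)}=\ln[\eta^{(L)}/(1-\eta^{(L)})]$. We set
\[
\ve_k=48\,k\,(3/5)^{k-3}\ ,\qquad \ve'_k=(e^{\ve_k}-1)^{1/2}\ .
\]
Both are exponentially small in $k$. The following lemma is proved in the
Appendix.

\begin{lemma}\label{lem_RS}
The fields $h^{(L)}$ converge in mean square. The limit $\eta\in(0,1)$ of
$\eta^{(L)}$ has a law $\pi$ that is symmetric about $1/2$ and solves the replica
symmetric equation. Its moments $w_l=\E\eta^l$ satisfy
\begin{equation}
dk\sum_{l\ge2}w_l^{k-2}\le\ve_k\ ,\qquad 4\,\E[\eta(1-\eta)]\ge\frac{2}{1+e^{\ve_k}}\ .
\label{eq_w}
\end{equation}
\end{lemma}

The {\it free measure} on the tree is defined as follows. On the first $\ell$
generations it is supported on the solutions, with weights
$\prod_j\eta_j(\sigma_j)$. The product runs over generation $\ell$, and $\eta_j$
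is the limiting marginal of $j$ in its own subtree.

We describe a variable by a pair $(\eta,p)$, its marginals before and after some
values of $\tau$ are revealed. Let $\cP$ be the set of laws of pairs
$(\eta,p)\in[0,1]^2$ such that $\eta$ has law $\pi$, $\E[p|\eta]=\eta$, and
$(1-\eta,1-p)$ has the same law as $(\eta,p)$. Two elements of $\cP$ are the law
$I_0$ under which $p=\eta$, and the law $I_1$ under which $p\in\{0,1\}$.

Given $R\in\cP$, let a clause carry the pair
$(\kappa,Q)=(\prod_{j=1}^{k-1}\eta_j,\prod_{j=1}^{k-1}q_j)$, where the
$(\eta_j,q_j)$ are independent with law $R$. Take two independent families
$A_+,A_-$ of independent clauses, each of Poisson size with mean $d/2$. The
family $A_\sigma$ consists of the clauses that the value $\sigma$ of the root
does not satisfy. Put
\[
Y_\sigma=\prod_{a\in A_\sigma}(1-\kappa_a)\ ,\qquad X_\sigma=\prod_{a\in A_\sigma}(1-Q_a)\ .
\]
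The replica symmetric equation says that $Y_+/(Y_++Y_-)$ has law $\pi$. We define
a law $\cU R$, and then the cavity operator $T_\theta$, by
\begin{equation}
\int\varphi\,\dd(\cU R)=\E\left[\frac{X_++X_-}{Y_++Y_-}\,
\varphi\left(\frac{Y_+}{Y_++Y_-},\frac{X_+}{X_++X_-}\right)\right]\ ,\qquad
T_\theta P=\cU(tP+\theta I_1)\ .
\label{eq_U}
\end{equation}
The integrand is zero when $X_+=X_-=0$. Given the sizes of the families and all
the $\eta_j$, the mean of $X_\sigma$ is $Y_\sigma$. It follows that
$\cU R\in\cP$.

The iterates of $T_\theta$ have the following meaning. Draw $\tau$ from the free
measure, and reveal each variable of generations $1,\dots,\ell$ with probability
$\theta$. The prior and posterior marginals of the root then have joint law
$T_\theta^\ell I_0$. If all of generation $\ell$ is also revealed, their law is
$T_\theta^\ell I_1$. This follows by induction from Bayes' rule. Indeed, the
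observations in the subtrees of the children have density $(X_++X_-)/(Y_++Y_-)$
with respect to the product of their laws in the isolated subtrees, and the
posterior of the root is $X_+/(X_++X_-)$. The signs of the literals drop out by
symmetry.

The pair $(\eta,\eta^\tau)_\ell$ of~\cite{RTS} is the same object conditioned on
the value of the root. Its law is ours reweighted by $p/\eta$ or
$(1-p)/(1-\eta)$. Thus (\ref{eq_U}) is the recursion of~\cite{RTS}, with the same
two initial conditions.

\subsection{Statement of the results}

For a function $f$ on $[0,1]$ and $P\in\cP$ we write $f(P)=\int f(p)\,\dd P$. We
shall use the concave functions
\begin{equation}
H=-p\ln p-(1-p)\ln(1-p)\ ,\quad B=2\sqrt{p(1-p)}\ ,\quad
G_m=1-p^m-(1-p)^m\ ,\quad\chi=\I(0<p<1)\ .
\end{equation}
All of them vanish on $I_1$, and $G_m$ increases to $\chi$ as $m\to\infty$.

We show in Sec.~\ref{sec_order} that, for $j=0,1$, the limits
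\[
P^j_\theta=\lim_{\ell\to\infty}T_\theta^\ell I_j\ ,\qquad
x^j_\theta=\lim_{\ell\to\infty}\chi(T_\theta^\ell I_j)
\]
exist. On a tree, $p\in\{0,1\}$ exactly when unit clause propagation forces the
root. Hence $1-tx^0_\theta$ and $1-tx^1_\theta$ are the two branches
$\phi(\theta)$ and $\psi(\theta)$ of~\cite{RTS}. The critical points are
\begin{equation}
\alpha_*(k)=\inf\{\alpha:\ P^0_\theta\neq P^1_\theta\ \text{for some}\ \theta\}\ ,\qquad
\alpha'_*(k)=\inf\{\alpha:\ x^0_\theta\neq x^1_\theta\ \text{for some}\ \theta\}\ .
\end{equation}

\begin{theorem}\label{th_tree}
There is an absolute constant $\delta>0$ with the following properties.
\begin{itemize}
\item[(i)] For all large $k$, all $\alpha\le(e+\delta)2^k/k$ and all
$\theta\in[0,1]$, the operator $T_\theta$ has a unique fixed point
$P_\theta\in\cP$, which attracts all of $\cP$. The map
$\theta\mapsto H(P_\theta)$ is Lipschitz.
\item[(ii)] $\alpha'_*(k)\,k\,2^{-k}\to e$ as $k\to\infty$.
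\item[(iii)] $\alpha_*(k)\le\frac92\,2^k/k$ for all large $k$.
\end{itemize}
In particular $\liminf_k\alpha_*(k)/\alpha'_*(k)\ge1+\delta/e$, and
(\ref{eq_conj}) is false.
\end{theorem}

\begin{theorem}\label{th_formula}
Let $k$ be large and $\alpha\le(e+\delta)2^k/k$. For every $\theta\in[0,1]$:
\begin{itemize}
\item[(i)] The residual entropy exists and equals
$\omega(\theta)=\int_\theta^1H(P_u)\,\dd u$. Its derivative is Lipschitz.
\item[(ii)] $C_\infty(\theta)=0$. Moreover, the BP estimate $\hp$ computed with
the values $\tau_{D\setminus i}$ assigned satisfies
\[
\lim_{\ell\to\infty}\limsup_{L\to\infty}\limsup_{N\to\infty}
\E\left|\hp(+1)-\mu(\sigma_i=+1|\tau_{D\setminus i})\right|=0\ .
\]
\end{itemize}
For the algorithm itself:
\begin{itemize}
\item[(iii)] For every $\ve>0$ there are $\ell,L$ such that, for large $N$, with
probability at least $1-\ve$ over the formula and the order,
$\KL(\mu\|\hmu)\le\ve N$ and the output is a solution with probability at least
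$e^{-\ve N}$.
\item[(iv)] If instead $\alpha=6\cdot2^k/k$, then
$\liminf_N\frac1N\E\,\KL(\mu\|\hmu)\ge\frac1{10k}$ for all $\ell,L$.
\end{itemize}
\end{theorem}

The proof of Theorem~\ref{th_tree} is self-contained. Theorem~\ref{th_formula}
uses one external result, stated in Sec.~\ref{sec_local}. The relative entropy in
(iii) is the measure of accuracy used in~\cite{HLM}.

\section{Analysis of the cavity equations}
\label{sec_cav}

\subsection{Monotonicity}
\label{sec_order}

Write $P\preceq P'$ if $\int\varphi\,\dd P\le\int\varphi\,\dd P'$ for every
continuous $\varphi(\eta,p)$ that is convex in $p$. This means that $P'$ is more
informative than $P$. The relation is closed under weak limits. It is
antisymmetric, because the monomials $\eta^lp^m$ are allowed test functions. By
convexity $I_0\preceq P\preceq I_1$ for all $P\in\cP$. The functionals $H$, $B$,
$G_m$ and $\chi=\lim G_m$ are non-increasing in this order.

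The set $\cP$ is weakly compact, and $\cU$ is continuous on it. Indeed, the
integrand of (\ref{eq_U}) is continuous where $Y_++Y_->0$, and it is bounded by
$2\|\varphi\|_\infty/Y_+$. The law of $(Y_+,Y_-)$ does not depend on $R$, and
$\E[1/Y_+]=\exp(\frac d2\sum_{l\ge1}w_l^{k-1})$ is finite.

The map $\cU$ also preserves the order. If $\varphi$ is convex in $p$, the
integrand of (\ref{eq_U}) is a convex function of $(X_+,X_-)$, being the
perspective of a convex function. Since $X_\pm$ are affine in each $q_j$, it is
convex in each $q_j$, and the inputs can be replaced one at a time.

Therefore $T_\theta P$ is non-decreasing in $P$ and in $\theta$. The sequence
$T_\theta^\ell I_0$ increases, $T_\theta^\ell I_1$ decreases, and every other
orbit lies between them. By compactness they converge to fixed points
$P^0_\theta\preceq P^1_\theta$, which are non-decreasing in $\theta$. The limits
$x^0_\theta\ge x^1_\theta$ exist by monotonicity.

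\subsection{Expansion in modes}

Define $\gamma_m$ by $(1-\sqrt{1-Q})^2=\sum_{m\ge2}\gamma_mQ^m$. Then
\[
\gamma_m=\frac{2}{2m-1}\binom{2m}{m}4^{-m}\ge\frac12m^{-3/2}\ ,\qquad
\gamma_2=\frac14\ ,\qquad\sum_{m\ge2}\gamma_m=1\ .
\]
With $\Lambda(z)=z\ln z$ we have $\Lambda(1-z)=-z+\sum_{m\ge2}z^m/(m(m-1))$ on
$[0,1]$. This gives the following identities between functions of $p$:
\begin{equation}
H=\sum_{m\ge2}\frac{G_m}{m(m-1)}\ ,\qquad
\sum_{m\ge2}\gamma_mG_m=2\sqrt p+2\sqrt{1-p}-2\ ,\qquad
G_2=\frac{B^2}2\ ,\qquad G_3=\frac32G_2\ .
\label{eq_ident}
\end{equation}

\begin{lemma}\label{lem_modes}
Let $P\preceq P'$ and $\Delta f=f(P)-f(P')$. Then, for $m\ge2$ and $J\ge1$,
\begin{equation}
\sum_{m\ge2}\gamma_m\Delta G_m\le\Delta B\ ,\qquad
0\le\Delta G_m\le\frac{m^2}2\Delta G_2\ ,\qquad
\sum_{m>J}\frac{\Delta G_m}{m(m-1)}\le\frac{4}{\sqrt J}\,\Delta B\ .
\label{eq_modes}
\end{equation}
In particular $\Delta H\le4\Delta B$ and $\Delta G_m\le2m^{3/2}\Delta B$. If
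$\Delta B=0$, then $P=P'$.
\end{lemma}

\begin{proof}
The function $B-\sum\gamma_mG_m$ is concave, since its second derivative is
\[
-\tfrac12[p(1-p)]^{-3/2}\left[1-p^{3/2}-(1-p)^{3/2}\right]\le0\ .
\]
This gives the first inequality. The second follows from $-2m^2\le G_m''\le0$ and
$G_2''=-4$. The third follows from the first and from
$1/(m(m-1))\le4m^{-1/2}\gamma_m$. Finally, if $\Delta B=0$ then $\Delta G_2=0$,
so $p^2$ has the same mean under both laws. Both $\eta^lp^m$ and
$m^2p^2-\eta^lp^m$ are convex in $p$, hence all mixed moments agree.
\end{proof}

\subsection{The response to a change of the input}

The next lemma separates the modes, with an exponentially small error.

\begin{lemma}\label{lem_resp}
Let $R\preceq R'$ in $\cP$ and $\Delta f=f(R)-f(R')$. Then
\begin{align}
H(\cU R)-H(\cU R')&\le r(k-1)\sum_{m\ge2}G_m(\cU R)\,(1-G_m(R'))^{k-2}
\frac{\Delta G_m}{m(m-1)}+\ve_k\Delta H\ ,\label{eq_rH}\\
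B(\cU R)-B(\cU R')&\le r(k-1)\,B(\cU R)\sum_{m\ge2}(1-G_m(R'))^{k-2}
\gamma_m\Delta G_m+\ve_k\Delta B\ ,\label{eq_rB}\\
\chi(\cU R)-\chi(\cU R')&\le r(k-1)\,\chi(\cU R)\,(1-\chi(R'))^{k-2}\Delta\chi
+\ve_k\Delta\chi\ .\label{eq_rchi}
\end{align}
\end{lemma}

\begin{proof}
Let $R_\lambda=(1-\lambda)R+\lambda R'$. Let $\cC_\lambda$ be the corresponding
law of $(\kappa,Q)$, and let $\dot\cC_\lambda$ be its derivative in $\lambda$.
Take $f\in\{H,B,\chi\}$. Adding a clause $(\kappa,Q)$ to $A_+$ multiplies $X_+$
by $1-Q$ and $Y_+$ by $1-\kappa$. In terms of the pair $(\eta,p)$ computed
without that clause, it replaces $f(p)$ in (\ref{eq_U}) by
\[
\frac{f_Q(p)}{1-\eta\kappa}\ ,\qquad\text{where}\quad
f_Q(p)=(1-pQ)\,f\left(\frac{p(1-Q)}{1-pQ}\right)\ .
\]
We condition on the sizes of $A_\pm$ and differentiate the law of one clause at a
time. Size-biasing a Poisson variable adds one to it, and the two families
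contribute equally by symmetry. Therefore
\begin{equation}
\frac{\dd}{\dd\lambda}f(\cU R_\lambda)=d\int\dot\cC_\lambda(\dd\kappa,\dd Q)\;
\E_\lambda\left[\frac{f_Q(p)}{1-\eta\kappa}\right]\ ,
\label{eq_der}
\end{equation}
where $(\eta,p)$ has law $\cU R_\lambda$ under $\E_\lambda$. The differentiation
and the expansions below are justified by dominated convergence: the integrand is
at most $2/Y_+$, the $\kappa$-marginal of $|\dot\cC_\lambda|$ is at most $2(k-1)$
times the law of $\kappa$, and $\E[1/(1-\kappa)]<\infty$.

The law of $\kappa$ does not depend on $\lambda$, and $\E[Q|\kappa]=\kappa$ for
all $\lambda$. So the terms of $f_Q$ that are affine in $Q$ do not contribute to
(\ref{eq_der}). Direct computation gives
\begin{align*}
H_Q(p)&=\Lambda(1-pQ)-\Lambda(p(1-Q))-\Lambda(1-p)
=H(p)+Q\Lambda(p)-\sum_{m\ge2}\frac{p-p^m}{m(m-1)}Q^m\ ,\\
B_Q(p)&=B(p)\sqrt{1-Q}=B(p)\left(1-\frac Q2\right)-\sum_{m\ge2}\frac{\gamma_mB(p)}2Q^m\ ,\\
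\chi_Q(p)&=\chi(p)(1-pQ)-(1-p)\chi(p)\,\I(Q=1)\ .
\end{align*}
In each case $f_Q$ is an affine function of $Q$ minus $\sum_m\varphi_m(p)Q^m$,
with $\varphi_m\ge0$. For $\chi$ there is a single term $m=\infty$, with the
conventions $Q^\infty=\I(Q=1)$ and $G_\infty=\chi$.

Now expand $1/(1-\eta\kappa)=\sum_{l\ge0}\eta^l\kappa^l$, and put
$W_{l,m}=\int\eta^lq^m\,\dd R_\lambda(\eta,q)$. Since
$\int\kappa^lQ^m\,\dd\cC_\lambda=W_{l,m}^{k-1}$, we obtain
\begin{equation}
-\frac{\dd}{\dd\lambda}f(\cU R_\lambda)=d(k-1)\sum_m\sum_{l\ge0}
\E_\lambda[\eta^l\varphi_m(p)]\;W_{l,m}^{k-2}\,\dot W_{l,m}\ .
\label{eq_der2}
\end{equation}
Both $\eta^lq^m$ and $(1-\eta^l)q^m$ are convex in $q$. Hence
$0\le\dot W_{l,m}\le\dot W_{0,m}=\Delta G_m/2$.

For $l=0$ we have $W_{0,m}=(1-G_m(R_\lambda))/2\le(1-G_m(R'))/2$. By symmetry,
$2\E_\lambda\varphi_m$ equals $G_m(\cU R_\lambda)/(m(m-1))$,
$\gamma_mB(\cU R_\lambda)$ and $\chi(\cU R_\lambda)$ in the three cases. These
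quantities are largest at $\lambda=0$. As $d\,2^{-k}=r$, this gives the main
terms of (\ref{eq_rH})--(\ref{eq_rchi}).

For $l\ge1$ we use $W_{l,m}\le\int\eta^lq\,\dd R_\lambda=w_{l+1}$. By
(\ref{eq_w}), these terms add up to at most
$\ve_k\sum_m\|\varphi_m\|_\infty\Delta G_m$. By (\ref{eq_ident}) and
(\ref{eq_modes}), this is at most $\ve_k\Delta f$. It remains to integrate over
$\lambda\in[0,1]$.
\end{proof}

A crude consequence, for $r\le3$ and $f\in\{H,B\}$, is
\begin{equation}
f(\cU R)-f(\cU R')\le3k\,[f(R)-f(R')]\ .
\label{eq_crude}
\end{equation}

\subsection{The persistence of soft messages}

For $R\in\cP$, let $n$ be $d/2$ times the law of $Q$. It satisfies
\begin{equation}
n_m=\int Q^m\dd n=r(1-G_m(R))^{k-1}\ ,\qquad n_1=r\ ,\qquad
\E X_\pm^a=\exp\left[-\int(1-(1-Q)^a)\,\dd n\right]\quad(a>0)\ .
\label{eq_n}
\end{equation}

\begin{lemma}\label{lem_soft}
For every $R\in\cP$, the law $P=\cU R$ satisfies
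\begin{gather}
G_2(P)\ge\tfrac12e^{-4r}\ ,\qquad B(P)-2G_2(P)\ge\tfrac14e^{-2r}(n_2-n_3)\ ,
\label{eq_soft}\\
\Big|B(P)-\exp\Big[-\sum_{m\ge2}\gamma_mn_m\Big]\Big|\le\ve'_k\ ,\qquad
\left|\chi(P)-\exp\left[-r(1-\chi(R))^{k-1}\right]\right|\le\ve'_k\ .
\label{eq_approx}
\end{gather}
\end{lemma}

\begin{proof}
As $Y_++Y_-\le2$ and $X_\pm\le1$, we have
$B(P)\ge\E\sqrt{X_+X_-}\ge(\E X_+)^2=e^{-2r}$. Jensen's inequality gives
$G_2(P)\ge B(P)^2/2$, which is the first bound. Next, $B-2G_2=B(1-B)$ as
functions of $p$. Using also $X_++X_-\le2$,
\begin{align*}
B(P)-2G_2(P)&=\E\left[\frac{2\sqrt{X_+X_-}\,(\sqrt{X_+}-\sqrt{X_-})^2}{(X_++X_-)(Y_++Y_-)}\right]
\ge\E X_+^{3/2}\;\E X_+^{1/2}-(\E X_+)^2\\
&=e^{-2r}\left(\exp\left[\int\sqrt{1-Q}\,(1-\sqrt{1-Q})^2\,\dd n\right]-1\right)\ .
\end{align*}
The last integrand is at least $(1-Q)Q^2/4$, which gives the second bound.

For (\ref{eq_approx}), replace $1/(Y_++Y_-)$ by $e^r/2$ in (\ref{eq_U}). Recall
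that $X_\pm$ has conditional mean $Y_\pm$. For $0\le\varphi\le1$ the error is
therefore at most
\[
\E\left|1-\tfrac12e^r(Y_++Y_-)\right|\le[{\rm Var}(e^rY_+)]^{1/2}
=\left[\exp\left(\tfrac d2w_2^{k-1}\right)-1\right]^{1/2}\le\ve'_k\ .
\]
After this replacement $B(P)$ becomes
$e^r(\E\sqrt{X_+})^2=\exp[-\int(1-\sqrt{1-Q})^2\dd n]$. Likewise $\chi(P)$
becomes $e^r\,\E X_+\,\mathbb{P}(X_->0)=\exp[-n(\{1\})]$, and
$n(\{1\})=r(1-\chi(R))^{k-1}$.
\end{proof}

The function $B-2G_2$ vanishes at $p=0,\frac12,1$. The large $k$ hypothesis
of~\cite{RTS} would thus make its mean tend to zero. By (\ref{eq_soft}) and
(\ref{eq_n}), this does not happen at a fixed point when $t$ is of order $1/k$.

\section{Application to the phase diagram}
\label{sec_phase}

In this section we use the rescaled parameters
\begin{equation}
s=(k-2)t\ ,\qquad\rho=r\,\frac{k-1}{k-2}\ ,\qquad\text{so that}\quad
r(k-1)t\,(1-ty)^{k-2}\le\rho\,s\,e^{-sy}\quad(0\le y\le1)\ .
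\label{eq_scale}
\end{equation}

\subsection{Local stability of the fixed points}

\begin{proposition}\label{prop_stab}
There are absolute constants $\delta,\ve_0>0$ and $K\ge1$ such that the following
holds for all large $k$ and $r\le e+\delta$. Let $0\le\theta\le\theta'\le1$, and
let $P,P'\in\cP$ satisfy
\[
P=T_\theta P\ ,\qquad P\preceq P'\preceq T_{\theta'}P'\ ,\qquad B(P)-B(P')\le\ve_0\ .
\]
Then $B(P)-B(P')\le Kk\,(\theta'-\theta)$.
\end{proposition}

\begin{proof}
We may assume $r\le3$ and $\rho\le4$. In this proof $G_m$ and $B$ stand for
$G_m(P)$ and $B(P)$. We write $G'_m=G_m(P')$, $\Delta f=f(P)-f(P')$ and
$\xi=3k(\theta'-\theta)$.

For $f\in\{H,B\}$, the hypothesis on $P'$ and (\ref{eq_crude}) give
$f(P')\ge f(T_{\theta'}P')\ge f(T_\theta P')-\xi$. Apply Lemma~\ref{lem_resp} to
$R=tP+\theta I_1$ and $R'=tP'+\theta I_1$, for which $\cU R=P$. With
(\ref{eq_scale}) we get
\begin{align}
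\Delta H&\le\sum_{m\ge2}a_m\frac{\Delta G_m}{m(m-1)}+\ve_k\Delta H+\xi\ ,
&a_m&=\rho\,s\,G_m\,e^{-sG'_m}\ ,\label{eq_I}\\
\Delta B&\le\sum_{m\ge2}b_m\gamma_m\Delta G_m+\ve_k\Delta B+\xi\ ,
&b_m&=\rho\,s\,B\,e^{-sG'_m}\ .\label{eq_II}
\end{align}

Let $c=e^{-12}/2$. By (\ref{eq_soft}), $G_2\ge c$. We take $\ve_0\le c/8$. Then
$\Delta G_2\le4\Delta B\le c/2$, so $G'_m\ge G'_2\ge c/2$ for all $m$, and
\[
a_m,\,b_m\le\rho\,s\,e^{-sc/2}\le C\ ,\qquad\text{where }C=3/c\ .
\]
If $\rho se^{-sc/2}\le1/2$, then (\ref{eq_II}) and (\ref{eq_modes}) give
$\Delta B\le4\xi$, and we are done. We may thus assume that $\rho s>1/2$ and
$s\le s_1$, for an absolute constant $s_1$.

{\it Step 1: a gap between $B$ and the high modes.} We use (\ref{eq_n}) with
$G_m(R)=tG_m$. Since $G_3=\frac32G_2\le\frac34$ and $1-\frac34t\ge e^{-3t/2}$ on
$[0,1]$,
\[
n_2-n_3\ge r(k-1)\,\frac{tG_2}2\left(1-\frac{3t}4\right)^{k-2}\ge\frac c4\,e^{-3s_1/2}\ .
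\]
By (\ref{eq_soft}), $B-2G_2\ge3c'$ for an absolute constant $c'\in(0,1)$.

The function $2B(p)-2G_2(p)=1-(1-B(p))^2$ is continuous and at most $\chi(p)$.
The functions $G_m(p)$ increase to $\chi(p)$. By Dini's theorem there is an
absolute $J_1\ge3$ such that $G_{J_1}(p)\ge2B(p)-2G_2(p)-c'$ on $[0,1]$.
Averaging under $P$ gives
\begin{equation}
G_{J_1}\ge B+2c'\ .
\label{eq_gap}
\end{equation}

We can now fix the remaining constants. Put $C'=4CJ_1^2/c'$. Choose an integer
$J_2\ge J_1$, then $\zeta\in(0,c'/8]$, such that
\begin{equation}
16\,\zeta+\frac{4C}{\sqrt{J_2}}\le\frac1{480\,C'}\ .
\label{eq_choice}
\end{equation}
Take $\delta$ small and $k$ large, so that $\rho/e\le1+\zeta$ and
$\ve_k\le\zeta$. Finally take $\ve_0$ so small that
$2J_2^{3/2}\ve_0\le\min(c',\zeta c/2)$. By Lemma~\ref{lem_modes} and
(\ref{eq_gap}),
\begin{equation}
G'_{J_1}\ge B+c'\ ,\qquad G_m\le(1+\zeta)\,G'_m\quad\text{for }m\le J_2\ .
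\label{eq_close}
\end{equation}

{\it Step 2: the perturbation cannot escape to large $m$.} For $m\ge J_1$ we use
$se^{-sy}\le1/(ey)$, (\ref{eq_close}) and $B\le1$ to get
\[
b_m\le\frac\rho e\,\frac{B}{G'_{J_1}}\le\frac{1+\zeta}{1+c'}\le1-\frac{3c'}8\ .
\]
For $m<J_1$ we use $b_m\le C$ and $\Delta G_m\le J_1^2\Delta G_2$. Inserting both
bounds in (\ref{eq_II}), and using (\ref{eq_modes}), we find
$\Delta B\le(1-c'/4)\Delta B+CJ_1^2\Delta G_2+\xi$. Therefore
\begin{equation}
\Delta B\le C'(\Delta G_2+\xi)\ .
\label{eq_step2}
\end{equation}

{\it Step 3: the first two modes are not both critical.} Let $g(y)=ye^{1-y}$,
which is at most $1$. For $m\le J_2$, (\ref{eq_close}) gives
\[
a_m=\frac\rho e\,\frac{G_m}{G'_m}\,g(sG'_m)\le g(sG'_m)+3\zeta\ .
\]
Since $G'_3=\frac32G'_2$, at least one of $sG'_2$ and $sG'_3$ lies outside the
interval $(\frac45,\frac65)$. Outside this interval $g\le1-\frac1{60}$. The modes
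$m=2$ and $m=3$ contribute $\Delta G_2/2$ and $\Delta G_2/4$ to $\Delta H$, so
one of them gives a gain of at least $\Delta G_2/240$. For $m>J_2$ we use
$a_m\le C$ and (\ref{eq_modes}). Then (\ref{eq_I}) becomes
\[
\Delta H\le\Delta H-\frac{\Delta G_2}{240}+4\zeta\,\Delta H
+\frac{4C}{\sqrt{J_2}}\,\Delta B+\xi\ .
\]
With $\Delta H\le4\Delta B$ and (\ref{eq_choice}), this gives
$\Delta G_2\le\Delta B/(2C')+240\,\xi$. Together with (\ref{eq_step2}) we obtain
$\Delta B\le482\,C'\xi$, which proves the proposition with $K=1446\,C'$.
\end{proof}

\subsection{Uniqueness of the fixed point}

We prove Theorem~\ref{th_tree}(i) by continuation from $\theta=1$. Let
$0\le\theta'-\theta\le\ve_0/(6Kk^2)$. We first show that
\begin{equation}
0\le B(P^0_\theta)-B(P^0_{\theta'})\le Kk\,(\theta'-\theta)\ .
\label{eq_lip}
\end{equation}
Put $P=P^0_\theta$, $P_j=T_{\theta'}^jP$ and $z_j=B(P)-B(P_j)$. By monotonicity
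$P\preceq P_j\preceq T_{\theta'}P_j$. We have $z_0=0$. Suppose that
$z_j\le Kk(\theta'-\theta)$. Then (\ref{eq_crude}) gives
\[
z_{j+1}=B(T_\theta P)-B(T_{\theta'}P_j)\le3k\,(z_j+\theta'-\theta)\le\ve_0\ ,
\]
and Proposition~\ref{prop_stab} improves this to
$z_{j+1}\le Kk(\theta'-\theta)$. The bound thus holds for all $j$. Since
$T_{\theta'}^jI_0\preceq P_j$, letting $j\to\infty$ gives (\ref{eq_lip}).

Now let $\Gamma(\theta)=B(P^0_\theta)-B(P^1_\theta)\ge0$. The map $T_1$ is
constant, so $\Gamma(1)=0$. Suppose that $\Gamma(\theta')=0$. As
$B(P^1_\theta)\ge B(P^1_{\theta'})$, (\ref{eq_lip}) gives
$\Gamma(\theta)\le Kk(\theta'-\theta)\le\ve_0$. Apply Proposition~\ref{prop_stab}
to $P^0_\theta$ and $P^1_\theta$, with both decimation parameters equal to
$\theta$. It yields $\Gamma(\theta)=0$.

After finitely many such steps we find that $\Gamma$ vanishes on $[0,1]$. By
Lemma~\ref{lem_modes}, $P^0_\theta=P^1_\theta$. Every orbit lies between those of
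$I_0$ and $I_1$, so it converges to this fixed point. Finally, (\ref{eq_lip}) and
$\Delta H\le4\Delta B$ show that $H(P_\theta)$ is Lipschitz. \qed

\subsection{The threshold for logical implications}
\label{sec_hard}

We prove Theorem~\ref{th_tree}(ii). By (\ref{eq_approx}), along any orbit the
numbers $x_\ell=\chi(T_\theta^\ell I)$ satisfy
\begin{equation}
|x_{\ell+1}-\Psi(x_\ell)|\le\ve'_k\ ,\qquad\Psi(x)=\exp\left[-r(1-tx)^{k-1}\right]\ .
\label{eq_Psi}
\end{equation}
They start from $1$ for $I_0$ and from $0$ for $I_1$. The function $\Psi$ is
non-decreasing. For $t=v/(k-1)$ with $v$ fixed, it converges to
$\Psi_\infty(x)=\exp[-re^{-vx}]$ as $k\to\infty$.

Fix $r\in(e,6]$ and take $v=e^{r/e}$. Then $1/v$ is a fixed point of
$\Psi_\infty$, with slope $r/e>1$. There are thus $0<x_-<1/v<x_+<1$ with
$\Psi_\infty(x_-)<x_-$ and $\Psi_\infty(x_+)>x_+$. For large $k$, (\ref{eq_Psi})
and induction give $x^1_\theta\le x_-<x_+\le x^0_\theta$. Hence
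$\limsup_k\alpha'_*k2^{-k}\le e$.

Now let $r\le r_0$ with $r_0<e$ fixed. For large $k$ we have
$\rho/e\le\lambda_0$, with $\lambda_0<1$ independent of $k$. By (\ref{eq_scale}),
\[
\frac{\dd\ln\Psi}{\dd\ln x}\le\rho\,sx\,e^{-sx}\le\lambda_0\ ,\qquad\text{and also}\quad\Psi\ge e^{-r}\ .
\]
Letting $\ell\to\infty$ in (\ref{eq_Psi}) gives
$(1-\lambda_0)\ln(x^0_\theta/x^1_\theta)=O(\ve'_k)$, uniformly in $\theta$ and
$r$. Apply (\ref{eq_rchi}) to the two orbits and let $\ell\to\infty$:
\[
x^0_\theta-x^1_\theta\le\left(\rho\,s\,x^0_\theta\,e^{-sx^1_\theta}+\ve_k\right)(x^0_\theta-x^1_\theta)
\le\left(\lambda_0\frac{x^0_\theta}{x^1_\theta}+\ve_k\right)(x^0_\theta-x^1_\theta)\ .
\]
The last bracket is smaller than $1$ for large $k$. Hence
$x^0_\theta=x^1_\theta$, and $\liminf_k\alpha'_*k2^{-k}\ge e$. \qed

For $e<r\le e+\delta$ and large $k$, there are therefore values of $\theta$ at
which the two orbits have the same limit while $x^1_\theta<x^0_\theta$. Since
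$\chi$ is lower semicontinuous, $\chi(P_\theta)\le x^1_\theta$. Starting from
$I_0$, a positive fraction of the messages thus tends to $0$ or $1$ without ever
reaching these values. This confirms the exchange of limits by which
Ref.~\cite{RTS} explained its numerical findings.

\subsection{An upper bound on the critical point}

Let $r\le6$ and $v=(k-1)t\ge8$. Suppose that $B(P)\ge0.9$. Then
(\ref{eq_ident}) and Jensen's inequality give $G_2(P)\ge0.405$ and
$G_m(P)\ge0.6075$ for $m\ge3$. For $R=tP+\theta I_1$ it follows that
\[
\sum_{m\ge2}\gamma_mn_m\le6\left(\tfrac14e^{-0.405v}+\tfrac34e^{-0.6075v}\right)
\le0.095\,e^{-0.405(v-8)}\ .
\]
By (\ref{eq_approx}), $B(T_\theta P)\ge0.9$ for large $k$. By (\ref{eq_w}), we
also have $B(I_0)\ge2G_2(I_0)\ge0.9$. Induction gives, for all $\ell\ge1$,
\begin{equation}
1-B(T_\theta^\ell I_0)\le0.095\,e^{-0.405(v-8)}+\ve'_k\le0.1\ .
\label{eq_weak}
\end{equation}

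Now take $r=9/2$ and $v=8$. We have $\frac92e^{-0.32}>3.26>\ln25$, so
$\Psi_\infty(1/25)<1/25$. As in Sec.~\ref{sec_hard}, it follows that
$\chi(T_\theta^\ell I_1)\le1/25$ for all $\ell$ when $k$ is large. Since
$B\le\chi$, we obtain $B(P^1_\theta)\le0.04$, whereas $B(P^0_\theta)\ge0.9$. This
proves Theorem~\ref{th_tree}(iii). \qed

\section{Application to finite formulas}
\label{sec_finite}

\subsection{Reduction to the tree}
\label{sec_local}

We use the following result of He, Li and Yang~\cite[Theorem 1.1(i)]{HLY}; see
also~\cite[Sec.~6.1]{WYYZ}.

\begin{quote}
For all large $k$ there is a threshold
$\alpha_{\rm c}(k)=2^k\ln2-\frac32\ln2+o_k(1)$ with the following property. If
$\alpha<\alpha_{\rm c}(k)$, the formula is satisfiable with high probability. For
every fixed radius, the signed neighbourhood of a uniformly chosen variable,
marked by a uniform solution, converges in distribution to the neighbourhood of
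the root in the Galton--Watson tree, marked according to the free-boundary BP
measure.
\end{quote}
This last measure is the free measure of Sec.~\ref{sec_eq}, and the range
$r\le6$ lies below $\alpha_{\rm c}$. The independent marks describing $D$ can be
added to the statement.

For a uniform variable $i$, consider three estimates of the law of $\tau_i$: the
exact marginal $p_N=\mu(\cdot|\tau_{D\setminus i})$, the marginal $p_N^\ell$
conditioned also on $\tau_{\partial_\ell i}$, and the BP estimate $\hp$ computed
from $\tau_{D\setminus i}$. Put
\[
S_N(\theta)=-\E\ln p_N(\tau_i)\ ,\qquad S^\ell_N(\theta)=-\E\ln p^\ell_N(\tau_i)\ ,\qquad
\hS_N(\theta)=-\E\ln\hp(\tau_i)\ .
\]
Then
\begin{equation}
S_N-S_N^\ell=\E\,\KL(p^\ell_N\|p_N)\ge0\ ,\qquad\hS_N-S_N=\E\,\KL(p_N\|\hp)\ge0\ .
\label{eq_sandwich}
\end{equation}

\begin{lemma}\label{lem_local}
Let $r\le6$. For all $\theta$ and $\ell,L\ge1$, the limit
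$\hS^{\ell,L}=\lim_N\hS_N$ exists, and
\[
\lim_{N\to\infty}S^\ell_N=H(T_\theta^\ell I_1)\ ,\qquad
\hS^{\ell,L}\ge H(T_\theta^\ell I_0)\ ,\qquad
\lim_{L\to\infty}\hS^{\ell,L}=H(T_\theta^\ell I_0)\ .
\]
All these limits may be exchanged with integration over $\theta$.
\end{lemma}

\begin{proof}
When the neighbourhood of $i$ is a tree, the Markov property shows that
$p_N^\ell$ is a function of its first $\ell$ marked generations. This function is
the posterior of Sec.~\ref{sec_eq} with generation $\ell$ revealed. Since
$S_N^\ell$ is the mean of the bounded function $H(p_N^\ell)$, the first limit
follows from local convergence.

Next, $\hp$ is the marginal of the root in a uniform solution of the computation
tree of depth $\ell+L$, in which the copies of the assigned variables are fixed
in generations $1,\dots,\ell$. The solution $\tau$ lifts to this tree. Hence no
normalization vanishes, and $\hp(\tau_i)\ge2^{-V}$, where $V$ is the number of
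variable nodes of the computation tree. The second moment of $V$ is bounded
uniformly in $N$. Indeed, $V^2$ counts pairs of walks of bounded length from $i$,
and each connected subgraph rooted at $i$ has a bounded expected number of
copies. Thus $-\ln\hp(\tau_i)$ is uniformly integrable, and $\hS_N$ converges to
the corresponding expectation $\hS^{\ell,L}$ on the infinite tree.

On that tree, $\hp$ depends only on the tree and on the values revealed in
generations $1,\dots,\ell$. The true posterior given these data has mean entropy
$H(T_\theta^\ell I_0)$, which proves the inequality. The estimate $\hp$ is
obtained from this posterior by replacing the weights $\eta_j$ of generation
$\ell$ by $\eta_j^{(L)}$. By Lemma~\ref{lem_RS}, it converges to the posterior in
probability as $L\to\infty$. Moreover
\[
-\ln\hp(\tau_{\rm root})\le V_\ell\ln2+\sum_j|h_j^{(L)}|\ ,
\]
where $V_\ell$ counts the variables up to generation $\ell$ and the sum runs over
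generation $\ell$. The right-hand side is bounded in mean square, uniformly in
$L$. This gives the last limit. None of the bounds depends on $\theta$, so
dominated convergence applies.
\end{proof}

\subsection{Residual entropy, marginals and the algorithm}

Generate the order of the variables with independent uniform times in $[0,1]$,
and let $D$ be the set of variables whose time is at most $\theta$. The chain
rule, used as in~\cite{MMU} and~\cite[Proposition 1.1]{HLM}, gives
\begin{equation}
\frac1N\E\ln Z(\tau_D)=\int_\theta^1S_N(u)\,\dd u\ ,\qquad
\frac1N\E\,\KL(\mu\|\hmu)=\int_0^1\left(\hS_N(\theta)-S_N(\theta)\right)\dd\theta\ .
\label{eq_chain}
\end{equation}

Let $r\le e+\delta$. By Theorem~\ref{th_tree}(i), both $H(T_\theta^\ell I_0)$ and
$H(T_\theta^\ell I_1)$ tend to $H(P_\theta)$. Lemma~\ref{lem_local} and
(\ref{eq_sandwich}) then show that $S_N(\theta)\to H(P_\theta)$. With
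(\ref{eq_chain}), this proves Theorem~\ref{th_formula}(i).

They also show that both relative entropies in (\ref{eq_sandwich}) vanish when
$N$, then $L$, then $\ell$ tend to infinity. Pinsker's inequality gives part
(ii); the event $i\in D$ does not contribute to $C_\infty$.

For part (iii), the same bounds give
\[
\limsup_{L\to\infty}\limsup_{N\to\infty}\frac1N\E\,\KL(\mu\|\hmu)
\le\int_0^1\left[H(T_\theta^\ell I_0)-H(T_\theta^\ell I_1)\right]\dd\theta\ .
\]
The right-hand side tends to zero as $\ell\to\infty$. Markov's inequality yields
the bound on $\KL(\mu\|\hmu)$. By Jensen's inequality, the $\hmu$-probability of
the set of solutions is at least $\exp[-\KL(\mu\|\hmu)]$. This proves (iii).

Finally let $r=6$. The first moment bound gives
\[
\limsup_{N\to\infty}\int_0^1S_N\,\dd\theta=\limsup_{N\to\infty}\frac1N\E\ln Z
\le\ln2+\alpha\ln(1-2^{-k})\le\ln2-\frac6k\ .
\]
The ratio $G_m(p)/(p(1-p))=\sum_{j=0}^{m-2}(p^j+(1-p)^j)$ is smallest at $p=1/2$.
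By (\ref{eq_ident}) the same holds for $H(p)/(p(1-p))$, so
$H(p)\ge B(p)^2\ln2$. Hence $\ln2-H(P)\le2\ln2\,(1-B(P))$ for all $P\in\cP$. We
use (\ref{eq_weak}) for $v\ge8$, and $H\ge0$ for $v<8$:
\[
\int_0^1\left[\ln2-H(T_\theta^\ell I_0)\right]\dd\theta
\le\frac{\ln2}{k-1}\left(8+\frac{0.19}{0.405}\right)+2\ve'_k\le\frac{5.88}{k-1}+2\ve'_k\ .
\]
By Lemma~\ref{lem_local} and (\ref{eq_chain}), the lower limit of
$\frac1N\E\,\KL(\mu\|\hmu)$ is at least $6/k-5.88/(k-1)-2\ve'_k$. This exceeds
$1/(10k)$ for large $k$, which proves (iv). \qed

\section{Conclusions}
\label{sec_conclu}

For large $k$, the ideal decimation of a random $k$-sat formula meets no
thermodynamic transition up to a density strictly larger than $e2^k/k$. The
constant $e$ is the correct one for logical implications. It is not the correct
one for the full cavity equations, because soft messages survive in the window
where $1-\theta$ is of order $1/k$.

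Our constant $\delta$ is very small, and we have not tried to optimize it. The
numerical values of~\cite{RTS} give $\alpha_*/\alpha'_*\approx1.12$ for $k=4$ and
$1.14$ for $k=5$, which suggests that the true gap is much larger. We have not
shown that $\alpha_*k2^{-k}$ converges. All its limit points lie in
$[e+\delta,9/2]$.

On the algorithmic side, Theorem~\ref{th_formula}(iii) shows that the exponential
rate of decay of the success probability can be made arbitrarily small, for the
schedule specified in Sec.~\ref{sec_def}. It does not show that this probability
stays bounded away from zero. The location of the threshold $\alpha_{\rm a}$ for
that stronger property remains open. Two proposals were made for it
in~\cite{RTS}: that it coincides with $\alpha_*$, and that it is asymptotic to
$e2^k/k$. By Theorem~\ref{th_tree}, at most one of them can hold at large $k$.

\appendix

\section{The replica symmetric solution}

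We prove Lemma~\ref{lem_RS}. The fields obey $h^{(0)}=0$ and
$h^{(L+1)}=\sum_a\pm u_a$. The sum has a Poisson number of terms with mean $d$,
the signs are independent and uniform, and
\[
u=-\ln(1-\kappa)\ ,\qquad\kappa=\prod_{j=1}^{k-1}\eta_j\ .
\]
Here $\eta_j$ is the probability that the $j$-th child literal is false in its
subtree of depth $L$. All these laws are symmetric, so $\eta_j$ is distributed as
$\eta^{(L)}$.

Suppose that a symmetric field $h$ satisfies $\E e^h\le e^{\ve_k}$, which is at
most $3/2$ for large $k$. Let $\eta=1/(1+e^{-h})$ and $w_l=\E\eta^l$. Then
$\sum_{l\ge1}w_l=\E e^h$ and $w_1=1/2$, so $\sum_{l\ge2}w_l\le1$. By Jensen's
inequality and symmetry,
\[
\E[\eta(1-\eta)]=\E\left[\frac1{2+2\cosh h}\right]\ge\frac1{2+2e^{\ve_k}}\ge\frac15\ .
\]
Hence $w_2\le3/10$ and
\[
dk\sum_{l\ge2}w_l^{k-2}\le6k\,2^k\,(3/10)^{k-3}=\ve_k\ .
\]
These are the bounds (\ref{eq_w}). Since $\cosh u-1=\kappa^2/(2(1-\kappa))$, the
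field $h'$ obtained after one more iteration satisfies
\[
\E e^{h'}=\exp\left[d\,\E(\cosh u-1)\right]=\exp\Big[\frac d2\sum_{l\ge2}w_l^{k-1}\Big]\le e^{\ve_k}\ .
\]
By induction $\E e^{h^{(L)}}\le e^{\ve_k}$ for all $L$.

For the convergence, let $h_j=\ln[\eta_j/(1-\eta_j)]$. Since $\kappa\le\eta_j$,
\[
\frac{\partial u}{\partial h_j}=\frac{\kappa(1-\eta_j)}{1-\kappa}\le\kappa\le\prod_{i\ne j}\eta_i\ .
\]
Change the $k-1$ child fields from depth $L$ to depth $L+1$, one at a time. The
subtrees are independent, and each $\eta_i$ has second moment at most $3/10$ at
either depth. The uniform signs cancel the cross terms between different clauses.
Minkowski's inequality therefore gives
\[
\E\left(h^{(L+2)}-h^{(L+1)}\right)^2\le d\,(k-1)^2\left(\frac3{10}\right)^{k-2}
\E\left(h^{(L+1)}-h^{(L)}\right)^2\ .
\]
The prefactor is at most $k\ve_k$, which is below $1/2$ for large $k$. So
$h^{(L)}$ converges in mean square. Its limit $h$ is symmetric and satisfies the
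recursion. By Fatou's lemma $\E e^h\le e^{\ve_k}$, which implies (\ref{eq_w}) as
above. \qed

\end{document}
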